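\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\NN}{\mathbb{N}}
\newcommand{\form}[1]{\mathfrak{#1}}
\newcommand{\Linop}{\mathcal{L}}
\newcommand{\scalar}[2]{(#1\mid #2)}
\DeclareMathOperator{\rg}{rg}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title[Accretive forms and their operators]{Short proofs of the generation and
representation theorems for accretive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
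\keywords{Accretive forms, accretive operators, operator ranges}
\subjclass[2020]{Primary: 47A07; Secondary: 47B44}

\begin{document}

\begin{abstract}
In their extension of the form method, ter~Elst, Sauter and Vogt determined when
the operator associated with an accretive form is m-accretive, and which accretive
operators arise from such forms. We give short, self-contained proofs of both
theorems. One identity yields the first theorem and the necessity part of the second.
The converse is obtained from an explicit pair of matrices, which works in every
Hilbert space dimension. The same construction also characterises the operators that
arise from a form whose domain is embedded in the underlying space.
\end{abstract}
\maketitle

\section{Introduction}

The classical theorems of Lions~\cite{Lio57} and Kato~\cite[Chapter~VI]{Kat80}
produce an m-sectorial operator in a Hilbert space $H$ from a sesquilinear form on a
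dense subspace $V$ of~$H$. McIntosh~\cite{McI68} admitted forms that are only
accretive, while Arendt and ter~Elst~\cite{AtE12} replaced the inclusion of $V$ in $H$
by a bounded map $j$ that may have a kernel. Ter~Elst, Sauter and Vogt~\cite{tESV15}
combined these two ideas. Their generation theorem \cite[Theorem~4.2]{tESV15} says
that the associated operator is m-accretive precisely when a certain range inclusion
holds. Their representation theorem \cite[Theorem~5.4]{tESV15} says that an accretive
operator $A$ comes from an accretive form precisely when $\rg(I+A)$ is an operator
range, and it gives a condition under which $j$ can be taken injective.

Here we prove both theorems in full generality, using only basic Hilbert space theory.
There are two simplifications.

First, we read off $\rg(I+A)$ from the equation that defines $A$, without describing
the domain of~$A$. The original proof of the generation theorem is already short, but
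it passes through such a description \cite[Lemma~4.3 and Proposition~4.4]{tESV15},
and these steps disappear. The same formula shows at once that $\rg(I+A)$ is an
operator range. In~\cite{tESV15} this is derived from a reduction of the form domain
(Proposition~4.19) and from the calculus of operator ranges in~\cite{FW71}. We need
neither.

Secondly, the real difficulty in the representation theorem is to find a form whose
operator has domain~$\{0\}$. In \cite[Lemma~5.6]{tESV15} there is one construction for
finite dimension and another for $L^2(\mathbb R)$, and the nonseparable case is
reached by direct sums. The construction for $L^2(\mathbb R)$ starts from two positive
injective operators whose ranges intersect trivially. These are supplied by Beurling's
uncertainty principle or, alternatively, by the Dirichlet Laplacian on an interval and
a nowhere locally square integrable function
\cite[Lemma~4.10 and Example~4.11]{tESV15}. Such pairs go back to von Neumann, see
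\cite[Section~3]{FW71}, and they also underlie the recent examples of operators with
trivial domain in~\cite{HdS26}. We replace all of this by Lemma~\ref{lem:zero}, which
rests on the geometric series and on the fact that square summable sequences tend to
zero. The block form by which this piece is attached to $A$ is the one
of~\cite{tESV15}, written without the Cayley transform.

Section~\ref{sec:background} fixes the setting. The generation theorem is proved in
Section~\ref{sec:generation} and the representation theorem in
Section~\ref{sec:class}. Section~\ref{sec:embedded} is a supplement, in which the
sufficient condition for an injective $j$ is sharpened to a characterisation.

\section{Background on accretive forms}\label{sec:background}

All Hilbert spaces are complex and need not be separable, and $\NN=\{1,2,\dots\}$.
An operator $A$ in a Hilbert space $H$ is \textbf{accretive} if
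$\Re\scalar{Ax}{x}_H\ge0$ for all $x\in D(A)$, and \textbf{m-accretive} if in addition
$\rg(I+A)=H$. Operators are not assumed to be closed or densely defined.

Consider a sesquilinear form $\form a$ on a Hilbert space $V$ and a map
$j\in\Linop(V,H)$, subject to the following conditions.
\begin{enumerate}
\item[(I)] The form $\form a$ is continuous and \textbf{accretive}, that is,
$\Re\form a(u,u)\ge0$ for all $u\in V$.
\item[(II)] The range of $j$ is dense in $H$.
\end{enumerate}
For $u\in V$ and $f\in H$ we study the equation
\begin{equation}\label{eq:weak}
  \form a(u,v)=\scalar{f}{j(v)}_H\quad\text{for all }v\in V.
\end{equation}
As in \cite{AtE12} and \cite{AtEKS14}, the operator is introduced through its graph.

\begin{definition}\label{def:assoc}
An operator $A$ in $H$ is \textbf{associated with} $(\form a,j)$ if its graph is
\[
  G=\{(j(u),f): u\in V\text{ and }f\in H\text{ satisfy \eqref{eq:weak}}\}.
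\]
\end{definition}

Such an operator is accretive, as one sees by taking $v=u$ in~\eqref{eq:weak}.
Let $T\in\Linop(V)$ be given by
\[
  \scalar{Tu}{v}_V=\form a(u,v)+\scalar{j(u)}{j(v)}_H\qquad(u,v\in V).
\]

\begin{remark}
Definition~\ref{def:assoc} agrees with the one in~\cite{tESV15}. There the operator is
the map $j(u)\mapsto f$, and it is defined under the hypothesis
$D_j(\form a)\cap\ker j\subset\ker T$, where $D_j(\form a)$ is the set of all $u$ that
satisfy~\eqref{eq:weak} for some~$f$. This hypothesis says exactly that the subspace
$G$ is the graph of an operator. Indeed, if $j(u)=0$, then \eqref{eq:weak} reads
$Tu=j^*f$. As $j^*$ is injective by~(II), one then has $f=0$ if and only if $Tu=0$.
\end{remark}

\section{The generation theorem}\label{sec:generation}

We begin with \cite[Theorem~4.2]{tESV15}. As is noted in that paper, for injective $j$
the range inclusion already occurs in McIntosh's thesis \cite[Theorem~3.5]{McI66}.

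\begin{theorem}[ter Elst, Sauter and Vogt]\label{thm:generation}
Let $\form a$ and $j$ satisfy \textup{(I)} and \textup{(II)}, and let $A$ be
associated with $(\form a,j)$. Then $A$ is m-accretive if and only if
$\rg j^*\subset\rg T$.
\end{theorem}

\begin{proof}
By Definition~\ref{def:assoc}, a vector $f\in H$ lies in $\rg(I+A)$ if and only if
there is a $u\in V$ with $\form a(u,v)=\scalar{f-j(u)}{j(v)}_H$ for all $v\in V$.
This equation is $Tu=j^*f$. Hence
\begin{equation}\label{eq:range}
  \rg(I+A)=\{f\in H: Tu=j^*f\text{ for some }u\in V\},
\end{equation}
and the right hand side is $H$ if and only if $\rg j^*\subset\rg T$.
\end{proof}

The inclusion `$\supset$' in~\eqref{eq:range} is the usual last step of a
Lax--Milgram argument; see for example the proof of \cite[Theorem~4.5]{AtEKS14}.

\section{The operators generated by accretive forms}\label{sec:class}

Following~\cite{tESV15}, we say that an operator in $H$ can be \textbf{generated by an
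accretive form} if it is associated with some pair $(\form a,j)$ that satisfies (I)
and~(II). The form is called \textbf{embedded} if $j$ is injective. An
\textbf{operator range} in $H$ is the range of an element of $\Linop(H)$.
This section is devoted to \cite[Theorem~5.4]{tESV15}.

\begin{theorem}[ter Elst, Sauter and Vogt]\label{thm:repr}
An accretive operator $A$ in a Hilbert space $H$ can be generated by an accretive form
if and only if $\rg(I+A)$ is an operator range. If this holds and $D(A)^\perp$ is zero
or infinite dimensional, then the form can be chosen to be embedded.
\end{theorem}

The first step is a form for which \eqref{eq:weak} has only the trivial solution.

\begin{lemma}\label{lem:zero}
Let $K$ be a Hilbert space. There are a Hilbert space $W$, a map $k\in\Linop(W,K)$ and
a continuous accretive form $\form c$ on $W$ such that the only $w\in W$ and $g\in K$
with
\begin{equation}\label{eq:zero}
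  \form c(w,z)=\scalar{g}{kz}_K\quad\text{for all }z\in W
\end{equation}
are $w=0$ and $g=0$. If $K$ is zero or infinite dimensional, then $k$ can be chosen
injective.
\end{lemma}

\begin{proof}
For $m\in\NN$ let $N_m\subset\NN$ be the set of odd multiples of~$2^m$. These sets are
infinite and pairwise disjoint, and $n>m$ for all $n\in N_m$. On $W=\ell_2(\NN;K)$ put
\[
  \form c(w,z)=\sum_{n=1}^\infty 3^{-n}\scalar{w_n}{z_n}_K,
  \qquad
  (Bw)_m=3^{-m}w_m+\sum_{n\in N_m}3^{-n}w_n .
\]
Then $\form c$ is continuous and accretive. Also $B\in\Linop(W)$, because
\[
  \norm{Bw}_W\le\sum_{m=1}^\infty\norm{(Bw)_m}_K
  \le2\sum_{n=1}^\infty3^{-n}\norm{w_n}_K\le\norm{w}_W.
\]
If $Bw=0$ and $s=\sup_n\norm{w_n}_K$, then
$\norm{w_m}_K\le\sum_{n>m}3^{m-n}s=s/2$ for all $m$, whence $s=0$. So $B$ is
injective.

Let $U\in\Linop(W,K)$ be surjective, for instance $Uw=w_1$, and set $k=UB$. If $K$ is
zero or infinite dimensional, then $W$ and $K$ have orthonormal bases of the same
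cardinality. In that case we take $U$ unitary, so that $k$ is injective.

Suppose that \eqref{eq:zero} holds. With $h=U^*g\in W$ it becomes
$\form c(w,z)=\scalar{h}{Bz}_W$. Let $m\in\NN$ and $n\in N_m$. If $z$ is supported in
$\{n\}$, then $Bz$ has the entry $3^{-n}z_n$ at $n$ and at $m$, and vanishes elsewhere.
Testing with these $z$ gives
\[
  w_n=h_n+h_m .
\]
Now let $n\to\infty$ within~$N_m$. Since $w_n\to0$ and $h_n\to0$, we obtain $h_m=0$.
Thus $h=0$, and $g=0$ because $U^*$ is injective. Finally $\form c(w,w)=0$
by~\eqref{eq:zero}, so $w=0$.
\end{proof}

\begin{remark}
One may think of $N_m$ as the set of children of the vertex $m$ in a directed forest.
Trees in which every vertex has infinitely many children were used by Jab{\l}o\'nski,
Jung and Stochel~\cite{JJS14} to construct weighted shifts whose squares have trivial
domain. The last paragraph of the proof exploits the same feature.
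\end{remark}

Next we attach this form to the given operator. The case $K=D(A)^\perp$ suffices for
Theorem~\ref{thm:repr}, but the argument makes no use of orthogonality.

\begin{proposition}\label{prop:construct}
Let $A$ be an accretive operator in $H$ such that $\rg(I+A)$ is an operator range.
Let $K$ be a closed subspace of $H$ such that $D(A)\cap K=\{0\}$ and $D(A)+K$ is dense.
Then $A$ can be generated by an accretive form, which can be chosen to be embedded if
$K$ is zero or infinite dimensional.
\end{proposition}

\begin{proof}
Choose $R\in\Linop(H)$ with $\rg R=\rg(I+A)$ and let $X=(\ker R)^\perp$. Accretivity
gives $\norm{\xi}_H\le\norm{(I+A)\xi}_H$ for all $\xi\in D(A)$. Hence
$P=(I+A)^{-1}R|_X$ belongs to $\Linop(X,H)$, is injective and has range $D(A)$.
The operator $Q=AP=R|_X-P$ is bounded as well.

Take $W$, $k$ and $\form c$ from Lemma~\ref{lem:zero}. On $V=X\times W$ define
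$j(x,w)=Px+kw$ and, as in the proof of \cite[Theorem~5.4]{tESV15},
\[
  \form a\bigl((x,w),(y,z)\bigr)
  =\scalar{Qx}{Py+kz}_H-\scalar{kw}{Qy}_H+\form c(w,z).
\]
Both $\form a$ and $j$ are continuous. Condition~(I) holds since
\[
  \Re\form a\bigl((x,w),(x,w)\bigr)=\Re\scalar{APx}{Px}_H+\Re\form c(w,w)\ge0 .
\]
We claim that for all $u=(x,w)\in V$ and $f\in H$,
\begin{equation}\label{eq:claim}
  \text{\eqref{eq:weak} holds}\quad\Longleftrightarrow\quad w=0\text{ and }f=Qx.
\end{equation}
The implication `$\Leftarrow$' is immediate from the definition of~$\form a$.
Conversely, assume \eqref{eq:weak}. Taking $v=(0,z)$ gives
$\form c(w,z)=\scalar{f-Qx}{kz}_H$ for all $z\in W$. Apply Lemma~\ref{lem:zero} with
$g$ the orthogonal projection of $f-Qx$ onto~$K$. It shows that $w=0$ and
$f-Qx\perp K$. Taking $v=(y,0)$ now gives $\scalar{f-Qx}{Py}_H=0$ for all $y\in X$.
So $f-Qx$ is orthogonal to the dense subspace $D(A)+K$, and \eqref{eq:claim} follows.

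If $f\perp\rg j$, then \eqref{eq:weak} holds with $u=0$, so $f=0$ by~\eqref{eq:claim}.
This is Condition~(II). Again by~\eqref{eq:claim}, one has $G=\{(Px,APx):x\in X\}$,
which is the graph of~$A$. Finally, if $k$ is injective, then so is $j$, because $P$
is injective and $D(A)\cap K=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repr}]
Let $A$ be associated with $(\form a,j)$. The space
$Y=\{(u,f)\in V\times H:Tu=j^*f\}$ is closed in $V\times H$. Define $S\in\Linop(Y,H)$
by $S(u,f)=f$. Then \eqref{eq:range} and the polar decomposition give
$\rg(I+A)=\rg S=\rg\,(SS^*)^{1/2}$, which is an operator range. The remaining
assertions are Proposition~\ref{prop:construct} with $K=D(A)^\perp$.
\end{proof}

\section{Remarks on the embedded case}\label{sec:embedded}

If $0<\dim D(A)^\perp<\infty$, then Theorem~\ref{thm:repr} does not decide whether an
embedded form exists, and \cite[Examples~4.18 and~5.9]{tESV15} show that either answer
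is possible. The freedom to choose $K$ in Proposition~\ref{prop:construct} settles this
case. Codimension is meant in the algebraic sense.

\begin{theorem}\label{thm:embedded}
An accretive operator $A$ in a Hilbert space $H$ can be generated by an embedded
accretive form if and only if $\rg(I+A)$ is an operator range and the codimension of
$D(A)$ in $H$ is zero or infinite.
\end{theorem}

Statements like the next lemma are well known, and \cite{AZ15} contains much more on
closed subspaces that meet an operator range trivially. We include a direct argument.

\begin{lemma}\label{lem:avoid}
Let $X$ and $H$ be Hilbert spaces and let $P\in\Linop(X,H)$ have a range of infinite
codimension. Then $H$ has a closed infinite-dimensional subspace $M$ with
$M\cap\rg P=\{0\}$.
\end{lemma}

\begin{proof}
Let $F\subset H$ be a finite-dimensional subspace and $E\colon H\to F^\perp$ the
orthogonal projection. As $F+\rg P\ne H$, the operator $EP$ is not surjective. Hence
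its adjoint $P^*|_{F^\perp}$ is not bounded below. We can therefore choose inductively
an orthonormal sequence $(e_n)$ in $H$ with $\norm{P^*e_n}_X\le4^{-n}$.

With $N_m$ as in the proof of Lemma~\ref{lem:zero}, the vectors
$g_m=\sum_{n\in N_m}2^{-n}e_n$ are nonzero and pairwise orthogonal. Let $M$ be their
closed span. If $Px=\sum_m\alpha_mg_m\in M$, then
\[
  \abs{\alpha_m}=2^n\abs{\scalar{Px}{e_n}_H}\le2^{-n}\norm{x}_X
\]
for all $m\in\NN$ and $n\in N_m$. So every $\alpha_m$ vanishes and $Px=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
`$\Rightarrow$': Let $A$ be associated with $(\form a,j)$, where $j$ is injective.
By Theorem~\ref{thm:repr} the space $\rg(I+A)$ is an operator range. Suppose that
$D(A)$ has finite codimension. Then so has the larger space $\rg j$, which is therefore
closed by the open mapping theorem. By~(II) the map $j$ is bijective, and hence so
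is~$j^*$. Thus for every $u\in V$ equation~\eqref{eq:weak} holds with
$f=(j^*)^{-1}Tu-j(u)$. Consequently $D(A)=j(V)=H$.

`$\Leftarrow$': If $D(A)=H$, apply Proposition~\ref{prop:construct} with $K=\{0\}$.
Otherwise $D(A)$ has infinite codimension, and it is the range of the bounded operator
$P$ from the first paragraph of the proof of that proposition. Take $M$ from
Lemma~\ref{lem:avoid} and let $K$ be the orthogonal sum $M\oplus(D(A)+M)^\perp$. Then
$K$ is closed and infinite dimensional, and $D(A)+K$ is dense. Moreover,
$K\cap(D(A)+M)=M$, so $K\cap D(A)=M\cap D(A)=\{0\}$. Now
Proposition~\ref{prop:construct} provides an embedded form.
\end{proof}

\end{document}
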